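\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GL{\mathbf{GL}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\D{\mathbf{D}}
\def\bO{\mathbf{O}}
\def\one{\mathbf{1}}
\def\N{\mathrm{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The smoothed Eisenstein cocycle on $\GL_n$:\\ sums over boxes and $p$-adic $L$-functions}
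\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charollois and Dasgupta that Sczech's Eisenstein cocycle becomes integral after smoothing at a prime $\ell$. The sum of a polynomial over a box of lattice points is a polynomial in the side lengths. We show that the smoothed cocycle is an integer combination of such sums, taken at side lengths in $\frac1\ell\Z$. Integrality follows because the nonnegative integers are dense in $\Z_p$. We also prove the cocycle relation and the three arithmetic applications: the integrality of smoothed partial zeta values of totally real fields, their $p$-adic interpolation, and the lower bound predicted by Gross for the order of vanishing at $s=0$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a totally real number field $F$ of degree $n$ and a nonzero ideal $\ff\subset\cO_F$, and write $G_\ff$ for the narrow ray class group of modulus $\ff$. Summing over the integral ideals in the class of $\fa$ gives the partial zeta function
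\[
\zeta_\ff(\fa,s)=\sum_{\fb\sim\fa}\N\fb^{-s},\qquad \re s>1 .
\]
The rationality of its values at nonpositive integers was proved by Klingen and Siegel with modular forms, by Shintani with cones, and by Sczech \cite{Sc} with a cocycle on $\GL_n(\Q)$. To control the denominators, choose an ideal $\fc\nmid\ff$ of prime norm $\ell$ and put
\[
\zeta_{\ff,\fc}(\fa,s)=\zeta_\ff(\fa\fc,s)-\ell^{1-s}\zeta_\ff(\fa,s).
\]
The next two theorems are due to Deligne--Ribet \cite{DR}, Cassou-Nogu\`es \cite{CN} and Barsky \cite{Ba}.

\begin{ithm}\label{t:integral}
For every integer $k\ge0$ one has $\zeta_{\ff,\fc}(\fa,-k)\in\Z[1/\ell]$.
\end{ithm}

Let $p\ne\ell$ be a prime. A star on a zeta function means that only ideals prime to $p$ are counted. Let $\cW$ be the space of continuous characters $\Z_p^*\to\C_p^*$, in which an integer $k$ stands for $x\mapsto x^k$.

\begin{ithm}\label{t:padic}
Exactly one analytic function $\zeta_{\ff,\fc,p}(\fa,\cdot)$ on $\cW$ takes the value $\zeta^*_{\ff,\fc}(\fa,-k)$ at $-k$ for all $k\ge 0$. It is the Mellin transform of a $\Z_p$-valued measure.
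\end{ithm}

Let $\chi$ be a totally odd character of conductor $\ff$, regarded as $\C_p$-valued. Write $\omega$ for the Teichm\"uller character and $\langle x\rangle=x/\omega(x)$. For $s\in\Z_p$ set
\[
L_{\fc,p}(\chi\omega,s)=\sum_{\fa\in G_\ff}\chi(\fa\fc)\,\zeta_{\ff,\fc,p}(\fa,\langle\cdot\rangle^s).
\]
Gross \cite{Gr} conjectured that the order of this function at $s=0$ is the number $r_\chi$ of primes $\fp\mid p$ with $\chi(\fp)=1$. One inequality is known. For odd $p$ it follows from the Main Conjecture \cite{Wi}, and direct proofs were found by Charollois--Dasgupta \cite{CD} and Spiess \cite{Sp2}.

\begin{ithm}\label{t:oov}
The function $L_{\fc,p}(\chi\omega,s)$ vanishes to order at least $r_\chi$ at $s=0$.
\end{ithm}

\bigskip

Charollois and Dasgupta derive all three theorems from one statement about Sczech's cocycle, which we now formulate. Let $\cP=\Q[X_1,\dots,X_n]$. Let $\cQ$ be the set of tuples $Q=(Q_1,\dots,Q_m)$ of real linear forms with no zero on $\Q^n-\{0\}$. We identify each $Q_i$ with its column of coefficients, a vector lying on no rational hyperplane through $0$. Let $\Gamma_\ell\subset\GL_n(\Z_{(\ell)})$ be the group of matrices with first column congruent to $(*,0,\dots,0)^t$ modulo $\ell$, and let
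\[
\Lambda=\tfrac1\ell\Z\oplus\Z^{n-1}.
\]
An integer matrix $\gamma\in\Gamma_\ell$ acts on functions $\phi\colon\cP\times\cQ\times\Q^n/\Z^n\to\Q$ by
\begin{equation}\label{e:action}
(\gamma\phi)(P,Q,v)=\sgn(\det\gamma)\sum_{a\in\Z^n/\gamma\Z^n}\phi\bigl(P\circ\gamma,\gamma^{-1}Q,\gamma^{-1}(v+a)\bigr).
\end{equation}
The functions that are linear in $P$ and fixed by the scalar matrices among these $\gamma$ form a $\Gamma_\ell$-module $M_\Q$.\footnote{This invariance is the distribution relation. It is stated in \cite{CD} for all nonzero scalars, but after smoothing it has to be read with scalars prime to $\ell$. For $n=1$ and $P=1$, the smoothed cocycle is $\ell B_1(v)-B_1(\ell v)$, and the scalar $\ell$ sends this function to zero.} Let $M_\ell$ consist of those $\phi\in M_\Q$ for which $\phi(P,Q,v)\in\frac1m\Z[1/\ell]$ whenever $P$ is homogeneous, has coefficients in $\Z[1/\ell]$, and satisfies
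\begin{equation}\label{e:pcond}
P(v+\Lambda)\subset\Z[1/\ell].
\end{equation}
This is a $\Z[1/\ell][\Gamma_\ell]$-submodule, because $\gamma\Lambda\subset\Lambda$ in (\ref{e:action}). The smoothed Sczech cocycle $\Psi_\ell^+$ and its refinement $\Psi_\ell$ are defined in Section~\ref{s:def}. Our subject is the following result, Theorem~4 of \cite{CD}.

\begin{ithm}\label{t:main}
The functions $\Psi_\ell$ and $\Psi_\ell^+$ are homogeneous $(n-1)$-cocycles on $\Gamma_\ell$, with values in $M_\ell$ and $\frac12M_\ell$ respectively.
\end{ithm}

We shall in fact prove $\Psi_\ell(A,P,Q,v)\in\frac1m\Z[1/\ell]$ for every $P\in\cP$ satisfying (\ref{e:pcond}).

The proof in \cite{CD} has three stages. It splits a Dedekind sum into restricted Bernoulli distributions, treats $P=1$ by computing traces from $\Q(\zeta_\ell)$, and reaches general $P$ through congruences modulo high powers of each prime $p\neq\ell$. The sequel \cite{CDG} quotes this result. The shortest integrality proofs that we know use the generating series of a cone, in the tradition of \cite{CN} and Katz \cite{Ka}; see Spiess \cite{Sp2}, Steele \cite{St}, and Dasgupta--Spiess \cite{DS}, who also allow inhomogeneous integer-valued polynomials. There one cancels the poles of the series, by means of roots of unity or a divisibility argument, places the result in a completed group ring, and pairs that ring with polynomials. A topological construction is given by Beilinson, Kings and Levin \cite{BKL}.

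Our proof needs no generating series, completed group ring, root of unity or reduction to $P=1$. The value of $\Psi_\ell$ is a finite sum of products of Bernoulli polynomials, against a weight whose sum in each coordinate direction is zero. We may therefore subtract a constant from each Bernoulli polynomial, and the right constant turns it into a sum of powers. This expresses $\Psi_\ell$ through sums of $P$ over boxes, interpolated to side lengths in $\frac1\ell\Z$ (Proposition~\ref{p:box}). For $p\ne\ell$ these are $p$-adic limits of ordinary finite sums of values of $P$. The whole integrality argument is contained in Sections~\ref{s:box} and~\ref{s:main}.

The vanishing property of the weight is the one isolated by Steele as his ``vanishing hypothesis'', and \cite{St} is the closest earlier work. Power sums at nonintegral arguments are used for Dirichlet $L$-values in \cite{MTT}, and Zhao \cite{Zh} writes $p$-adic Hecke $L$-functions as limits of finite sums. We have not seen Proposition~\ref{p:box} in the literature.

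The remaining arguments are shortened forms of known ones. The perturbed cones of Section~\ref{s:relation} are due to Colmez, and their cocycle relation is proved in \cite{CDG}, building on Hill \cite{Hi}. In Section~\ref{s:integral} we replace Shintani's contour integrals by Euler's transformation of series, as Sondow \cite{So} does for the Riemann zeta function. Section~\ref{s:oov} takes from \cite{Sp1} and \cite[\S3]{DS} the idea of a cup product with one local $1$-cocycle for each trivial zero.

We quote two things. The convergence and evaluation of Sczech's series \cite{Sc,GS} serve only to define $\Psi_\ell^+$ and compare it with $\Psi_\ell$. The signed fundamental domain of \cite{DF} is needed only for Theorems~\ref{t:integral}--\ref{t:oov}. Neither involves smoothing or integrality.

Section~\ref{s:cocycle} recalls Sczech's cocycle, and Section~\ref{s:smoothed} proves Theorem~\ref{t:main}. Theorems~\ref{t:integral}, \ref{t:padic} and~\ref{t:oov} are deduced in Sections~\ref{s:integral}, \ref{s:padic} and~\ref{s:oov}.

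\section{The Eisenstein cocycle}\label{s:cocycle}

\subsection{Sczech's series}

Let $A=(A_1,\dots,A_n)\in\GL_n(\Q)^n$ and let $P\in\cP$ be homogeneous. For $x\in\Z^n-\{0\}$, let $\rho_j$ be the leftmost column of $A_j$ not orthogonal to $x$, and put
\[
\psi_A(P,x)=P(-\partial_z)\,\frac{\det(\rho_1,\dots,\rho_n)}{\langle z,\rho_1\rangle\cdots\langle z,\rho_n\rangle}\bigg|_{z=x}.
\]
This is unchanged when columns of the $A_j$ are rescaled. With $Q(x)=\prod_i\langle x,Q_i\rangle$, Sczech's cocycle is
\begin{equation}\label{e:sczech}
\Psi(A,P,Q,v)=(2\pi i)^{-n-\deg P}\lim_{t\to\infty}\ \sum_{0<|Q(x)|<t}e^{2\pi i\langle x,v\rangle}\psi_A(P,x),
\end{equation}
where $x$ runs over $\Z^n$. The truncated sums converge absolutely and the limit exists \cite{Sc}. The definition extends linearly to all $P\in\cP$.

\subsection{Bernoulli functions and Dedekind sums}

Let $b_e$ be the Bernoulli polynomial of degree $e\ge1$. For real $q\neq0$, let $B_e(\cdot,q)$ be the function of period $1$ that agrees with $b_e$ on $(0,1]$ if $q>0$, and on $[0,1)$ if $q<0$. We use the classical identities
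\begin{align}
\frac{b_e(a+t)-b_e(a)}{e}&=\sum_{0\le k<t}(a+k)^{e-1} && (t\in\Z_{\ge0}),\label{e:powersum}\\
B_e(y,q)&=\sgn(\lambda)\lambda^{e-1}\sum_{k\in\Z/\lambda\Z}B_e\Bigl(\frac{y+k}\lambda,\frac q\lambda\Bigr) && (\lambda\in\Z-\{0\}).\label{e:raabe}
\end{align}

Let $L\subset\Q^n$ be a lattice and $\sigma$ a nonsingular matrix with columns $\sigma_j\in L$. Write $P(\sigma y)=\sum_r\alpha_r\,y_1^{r_1}\cdots y_n^{r_n}$. When $Q$ is a single form, define
\begin{equation}\label{e:ded}
\D_L(\sigma,P,Q,v)=(-1)^n\sgn(\det\sigma)\!\!\sum_{x\in(v+L)/\sigma\Z^n}\sum_r\alpha_r\prod_{j=1}^n\frac{B_{r_j+1}\bigl((\sigma^{-1}x)_j,(\sigma^{-1}Q)_j\bigr)}{r_j+1}.
\end{equation}
For an $m$-tuple $Q$, take the mean of (\ref{e:ded}) over the $m$ forms. For singular $\sigma$ put $\D_L=0$. By (\ref{e:raabe}), \emph{multiplying a column of $\sigma$ by a nonzero integer does not change $\D_L$.}

\begin{proposition}[{\cite[Proposition 2.7]{GS}}]\label{p:gs}
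Let $\sigma_j\in\Z^n$ be a nonzero multiple of the first column of $A_j$. The part of $(\ref{e:sczech})$ indexed by the $x$ orthogonal to no $\sigma_j$ equals
\[
\tfrac12\bigl(\D_{\Z^n}(\sigma,P,Q,v)+\D_{\Z^n}(\sigma,P,-Q,v)\bigr).
\]
\end{proposition}

The cited formula is the case where $P(\sigma y)$ is a monomial, and the general case follows by linearity.

\section{The smoothed cocycle}\label{s:smoothed}

\subsection{Definition of $\Psi_\ell^+$ and $\Psi_\ell$}\label{s:def}

Let $\pi_\ell=\mathrm{diag}(\ell,1,\dots,1)$, so that $\Lambda=\pi_\ell^{-1}\Z^n$. Given $A\in\Gamma_\ell^n$, let $\sigma_j\in\Z^n$ be the first column of $A_j$, multiplied by a positive integer prime to $\ell$ to clear denominators. The matrix $u=\sigma/\ell$ then has columns
\[
u_j\in\Lambda-\Z^n,
\]
and every $n$-tuple of vectors in $\Lambda-\Z^n$ arises in this way. In our notation, the definitions of \cite[\S\S2.1 and 2.3]{CD} read
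\begin{align}
\Psi_\ell^+(A,P,Q,v)&=\Psi(\pi_\ell A\pi_\ell^{-1},P\circ\pi_\ell^{-1},\pi_\ell Q,\pi_\ell v)-\ell\,\Psi(A,P,Q,v),\label{e:plus}\\
\Psi_\ell(A,P,Q,v)&=\D_{\Z^n}(\pi_\ell u,P\circ\pi_\ell^{-1},\pi_\ell Q,\pi_\ell v)-\ell\,\D_{\Z^n}(\sigma,P,Q,v).\label{e:refined}
\end{align}
(The coefficient called $P_r(\sigma)$ there is $r_1!\cdots r_n!\,\alpha_r$.)

\begin{lemma}\label{l:even}
We have $\Psi_\ell^+(A,P,Q,v)=\frac12\bigl(\Psi_\ell(A,P,Q,v)+\Psi_\ell(A,P,-Q,v)\bigr)$.
\end{lemma}

\begin{proof}
The columns of $\pi_\ell A_j\pi_\ell^{-1}$ are multiples of those of $\pi_\ell A_j$, so the chain rule gives
\[
\psi_{\pi_\ell A\pi_\ell^{-1}}(P\circ\pi_\ell^{-1},x)=\ell\,\psi_A(P,\pi_\ell x).
\]
Thus $x\mapsto\pi_\ell x$ identifies the first series in (\ref{e:plus}), truncation included, with the part of $\ell\Psi(A,P,Q,v)$ where $\ell\mid x_1$. Every integer vector orthogonal to some $\sigma_j$ has $\ell\mid x_1$. Hence the terms orthogonal to a first column cancel between the two series, and Proposition~\ref{p:gs} evaluates what remains of each.
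\end{proof}

Since $\Psi_\ell$ is a mean over the $m$ forms, we assume until the end of this section that $Q$ is a single form.

\subsection{Sums over boxes}\label{s:box}

The smoothing is recorded by the integer-valued weight
\[
w_v=\one_{v+\Lambda}-\ell\,\one_{v+\Z^n}.
\]
Each $u_j$ generates the group $\Lambda/\Z^n$ of order $\ell$. Therefore
\begin{equation}\label{e:zero}
\sum_{i=0}^{\ell-1}w_v(x+iu_j)=0\qquad\text{for all }x\in\Q^n.
\end{equation}
Suppose $\det\sigma\ne0$. Let $\Pi$ be the half-open parallelepiped of all $x$ such that $x-\eta Q\in u\,(0,1)^n$ for small $\eta>0$. We use the finite sets
\[
\cX=(v+\Lambda)\cap\Pi,\qquad Y=\{0,1,\dots,\ell-1\}^n.
\]
Inequalities between vectors are meant in every coordinate.

\begin{proposition}\label{p:box}
For $x\in\cX$, let $S_x\in\Q[t_1,\dots,t_n]$ be the polynomial such that
\[
S_x(t)=\sum_{0\le k<t}P(x+\sigma k)\qquad\text{for } t\in\Z_{\ge0}^n .
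\]
Then
\begin{equation}\label{e:box}
\Psi_\ell(A,P,Q,v)=(-1)^n\sgn(\det\sigma)\sum_{x\in\cX}\sum_{y\in Y}w_v(x+uy)\,S_x(y/\ell).
\end{equation}
\end{proposition}

\begin{proof}
After the change of variables $\pi_\ell$, the first term of (\ref{e:refined}) is $\D_\Lambda(u,P,Q,v)$, which equals $\D_\Lambda(\sigma,P,Q,v)$. So $\Psi_\ell$ is the sum (\ref{e:ded}) for $L=\Lambda$, with the weight $w_v$ inserted. As representatives modulo $\sigma\Z^n$ take the points of $v+\Lambda$ in $\ell\Pi$, namely the $x+uy$ with $x\in\cX$ and $y\in Y$. At these points each $B_e$ agrees with $b_e$. Writing $a=\sigma^{-1}x$, we get
\[
\Psi_\ell(A,P,Q,v)=(-1)^n\sgn(\det\sigma)\sum_{x\in\cX}\sum_{y\in Y}w_v(x+uy)\sum_r\alpha_r\prod_{j=1}^n\frac{b_{r_j+1}(a_j+y_j/\ell)}{r_j+1}.
\]
By (\ref{e:zero}), the total is unaffected if we subtract from the $j$th factor a quantity independent of $y$. Subtract $b_{r_j+1}(a_j)/(r_j+1)$, for $j=1,\dots,n$ in turn. The sum over $r$ becomes the value at $t=y/\ell$ of
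\[
\sum_r\alpha_r\prod_{j=1}^n\frac{b_{r_j+1}(a_j+t_j)-b_{r_j+1}(a_j)}{r_j+1}.
\]
By (\ref{e:powersum}), this polynomial is $S_x(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: integrality}\label{s:main}

Let $P\in\cP$ satisfy (\ref{e:pcond}). If $\det\sigma=0$ then $\Psi_\ell(A,P,Q,v)=0$, so suppose otherwise, and let $p\neq\ell$ be a prime. For $t\in\Z_{\ge0}^n$, the number $S_x(t)$ is a finite sum of values of $P$ on $v+\Lambda$, so it lies in $\Z_p$. By continuity $S_x(\Z_p^n)\subset\Z_p$. As $y/\ell\in\Z_p^n$, every term of (\ref{e:box}) lies in $\Z_p$. This holds for all $p\ne\ell$, and hence
\begin{equation}\label{e:int}
\Psi_\ell(A,P,Q,v)\in\Z[1/\ell].
\end{equation}
For an $m$-tuple of forms, it follows that $\Psi_\ell$ has its value in $\frac1m\Z[1/\ell]$, and by Lemma~\ref{l:even} that $\Psi_\ell^+$ has its value in $\frac1{2m}\Z[1/\ell]$. \qed

\begin{remark}
Take $n=1$, $\ell=2$, $\sigma=Q=1$, $v=0$ and $P=2X$. Then $\cX=\{\frac12\}$ and $S_{1/2}(t)=1+3+\dots+(2t-1)=t^2$. Formula (\ref{e:box}) gives $\Psi_2=(\frac12)^2$, Euler's value for $1-2+3-\cdots$.
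\end{remark}

\subsection{Proof of Theorem~\ref{t:main}: the cocycle relation}\label{s:relation}

In \cite{CD} the cocycle property of $\Psi_\ell$ is quoted from \cite{CDG}. We include a proof, based on a summation method that will also give the applications.

Let $T_a$ be the translation $(T_ag)(x)=g(x+a)$. An \emph{average} is a finite sum $R=\sum_a\nu_aT_a$, with $a\in\Q^n$, $\nu_a\in\Q$ and $\sum\nu_a=1$. Put $R^*=\sum\nu_aT_{-a}$. Since $1-R$ lowers degrees, $R$ is invertible on $\cP$. Call $f\colon\Q^n\to\Q$ \emph{summable} if $R^*f$ has finite support for some average $R$, and then set
\[
\Sigma(f,P)=\sum_x(R^*f)(x)\,(R^{-1}P)(x).
\]
Averages commute, and replacing $R$ by $RR'$ does not change this finite sum. So $\Sigma$ is independent of $R$, bilinear, and invariant under linear changes of variables. Write $R_a=\ell^{-1}\sum_{i=0}^{\ell-1}T_{ia}$.

Define the cone function $c(u)=c(u_1,\dots,u_n)$ to have the value $\sgn(\det u)$ at $x$ if $x-\eta Q\in u\,\R_{>0}^n$ for small $\eta>0$, and the value $0$ otherwise.

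\begin{lemma}\label{l:cone}
The function $f=w_v\,c(u)$ is summable, with $R=R_{u_1}\cdots R_{u_n}$, and $\Sigma(f,P)=\Psi_\ell(A,P,Q,v)$.
\end{lemma}

\begin{proof}
We may assume $\det u\ne0$. Each point of $v+\Lambda$ is uniquely $x+uk$ with $x\in\cX$ and $k\in\Z^n$, and it lies in the cone exactly when $k\ge0$. Thus $\ell^nR^*f(x+uk)$ is $\sgn(\det u)$ times the sum of $w_v(x+uy)$ over the $y\ge0$ with $k_j-\ell<y_j\le k_j$ for all $j$. This sum is empty if some $k_j<0$, and vanishes by (\ref{e:zero}) if some $k_j\ge\ell$. So $f$ is summable. For $k\in Y$, applying (\ref{e:zero}) in each direction gives
\[
\sum_{0\le y\le k}w_v(x+uy)=(-1)^n\sum_{y\in Y,\ y>k}w_v(x+uy).
\]
Put $H=\ell^{-n}R^{-1}P$, so that $P(z)=\sum_{y\in Y}H(z+uy)$. Then
\[
\Sigma(f,P)=(-1)^n\sgn(\det u)\sum_{x\in\cX}\sum_{y\in Y}w_v(x+uy)\sum_{0\le k<y}H(x+uk).
\]
The innermost sum is a polynomial in $y$, equal to $S_x(t)$ at $y=\ell t$ for all $t\in\Z_{\ge0}^n$. It is therefore $S_x(y/\ell)$, and we recover (\ref{e:box}).
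\end{proof}

\begin{lemma}\label{l:alt}
Let $u_0,\dots,u_n\in\Q^n$, and let $g=\sum_i(-1)^ic(u_0,\dots,\hat u_i,\dots,u_n)$. Then $g$ is invariant under translation by some $u_i$. If the $u_i$ lie in an open half-space, then $g=0$.
\end{lemma}

\begin{proof}
Assume that the $u_i$ span $\R^n$, since otherwise $g=0$. The linear relations among them are the multiples of $\sum d_iu_i=0$, where $d_i=(-1)^i\det(u_0,\dots,\hat u_i,\dots,u_n)$. Given $x$, put $z=x-\eta Q$ with $\eta>0$ small, so that no $n-1$ of the $u_i$ have $z$ in their span.

The solutions $t\in\R_{\ge0}^{n+1}$ of $\sum t_iu_i=z$ form an interval, possibly empty, on a line with direction $d$. At any point of it at most one coordinate $t_i$ vanishes, and then $d_i\ne0$. Such a point exists exactly when $z$ is in the open cone omitting $u_i$. It is the lower endpoint if $d_i>0$ and the upper endpoint if $d_i<0$. Hence $g(x)$ is the number of lower endpoints minus the number of upper endpoints.

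If $d$ has entries of both signs, as it does when the $u_i$ lie in an open half-space, the interval is bounded and $g=0$. Otherwise the interval is a half-line or empty. Then $g(x)=\pm\one_K(z)$, with a fixed sign and $K=\sum\R_{\ge0}u_i$. For $d_i\neq0$ the cone $K$ contains $\pm u_i$, so it is invariant under translation by $u_i$.
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. Take $A_0,\dots,A_n\in\Gamma_\ell$, with associated vectors $u_i\in\Lambda-\Z^n$. By Lemma~\ref{l:alt} and (\ref{e:zero}), we have $R_{u_i}^*(w_vg)=0$ for some $i$. So $\Sigma(w_vg,P)=0$, which by Lemma~\ref{l:cone} is the cocycle relation.

Next let $\gamma\in\Gamma_\ell$ be an integer matrix. Its determinant is prime to $\ell$, so $\Z^n/\gamma\Z^n\to\Lambda/\gamma\Lambda$ is bijective, and
\[
w_v\circ\gamma=\sum_{a\in\Z^n/\gamma\Z^n}w_{\gamma^{-1}(v+a)}.
\]
Also $c(\gamma u)\circ\gamma$ is $\sgn(\det\gamma)$ times the cone function of $u$ formed with $\gamma^{-1}Q$. Changing variables by $\gamma$ in Lemma~\ref{l:cone} gives $\Psi_\ell(\gamma A)=\gamma\Psi_\ell(A)$. For scalar $\gamma$ the left side is $\Psi_\ell(A)$, by the scale invariance of $\D_L$. Thus $\Psi_\ell$ has values in $M_\Q$ and is $\Gamma_\ell$-equivariant. Lemma~\ref{l:even} transfers these properties to $\Psi_\ell^+$. \qed

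\section{Integrality of smoothed zeta values}\label{s:integral}

Identify $F\otimes\R$ with $\R^n$ through the real embeddings, and form cone functions with $Q=e_n$, the last coordinate vector. This vector lies on no hyperplane $\Tr(\beta x)=0$ with $\beta\in F^*$, and its ray is preserved by totally positive elements. By a \emph{smoothed cone} we mean a function on $F$ of the form
\[
f=(\one_{a+\fg}-\ell\,\one_{a+\fc\fg})\,c(u_1,\dots,u_n),
\]
where $\fg$ is a fractional ideal, $a\in F$, and the $u_j\in\fg-\fc\fg$ are totally positive. Note that $f(0)=0$. A suitable basis of $F$ identifies $\fg\supset\fc\fg$ with $\Lambda\supset\Z^n$. So Lemma~\ref{l:cone} and (\ref{e:int}) show, for any polynomial function $P\colon F\to\Q$, that
\begin{equation}\label{e:intF}
P(a+\fg)\subset\Z[1/\ell]\quad\Longrightarrow\quad\Sigma(f,P)\in\Z[1/\ell].
\end{equation}

\begin{proposition}\label{p:euler}
For a smoothed cone $f$, the series $Z(f,s)=\sum_xf(x)\N x^{-s}$ extends from $\re s>1$ to an entire function, and $Z(f,-k)=\Sigma(f,\N^k)$ for all integers $k\ge0$.
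\end{proposition}

\begin{proof}
Let $R=R_{u_1}\cdots R_{u_n}$, and let $g_s(x)=\N x^{-s}$ on $\R_{>0}^n$. For $\re s>1$ and $J\ge1$, the identity $1=R\sum_{i<J}(1-R)^i+(1-R)^J$ gives
\[
Z(f,s)=\sum_x(R^*f)(x)\sum_{i<J}\bigl((1-R)^ig_s\bigr)(x)+\sum_xf(x)\bigl((1-R)^Jg_s\bigr)(x).
\]
The first sum runs over finitely many totally positive points, so it is entire. In the second, $(1-R)^J$ is a combination of $J$-fold differences, and the $J$th derivatives of $g_s$ are homogeneous of degree $-ns-J$. The closed cone meets the unit sphere in a compact subset of $\R_{>0}^n$. Hence the terms are $O(|x|^{-n\re s-J})$, locally uniformly in $s$, and the second sum is holomorphic for $n\re s+J>n$. Now take $s=-k$ and $J>n(k+1)$. Then $(1-R)^J\N^k=0$, so the second sum vanishes and the first is $\Sigma(f,\N^k)$.
\end{proof}

For elements $\gamma_1,\dots,\gamma_d$ of an abelian group, the homogeneous chain
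\[
\cA(\gamma_1,\dots,\gamma_d)=\sum_{\tau\in S_d}\sgn(\tau)\,\bigl(1,\gamma_{\tau(1)},\gamma_{\tau(1)}\gamma_{\tau(2)},\dots,\gamma_{\tau(1)}\cdots\gamma_{\tau(d)}\bigr)
\]
is the standard $d$-cycle with trivial coefficients. Let $\epsilon_1,\dots,\epsilon_{n-1}$ be a basis of the group $E$ of totally positive units congruent to $1$ modulo $\ff$.

\begin{theorem}[{Diaz y Diaz--Friedman \cite[Theorem 1]{DF}}]\label{t:df}
For one choice of sign $\rho=\pm1$, the function $\delta_0=\rho\,c(\cA(\epsilon_1,\dots,\epsilon_{n-1}))$ satisfies $\sum_{\epsilon\in E}\delta_0(\epsilon x)=1$ for all $x\in\R_{>0}^n$.
\end{theorem}

This is trivial for $n=1$. In \cite{DF} boundary points are moved in the direction $e_n$ rather than $-e_n$. The sum is locally finite, so our version follows by evaluating theirs at $x-\eta e_n$ for small $\eta>0$.

\begin{proof}[Proof of Theorem~\ref{t:integral}]
Choose $\fa$ integral within its class. From now on let $\Lambda=\fa^{-1}\fc^{-1}\ff$, and fix a totally positive $\xi\in\Lambda-\fc\Lambda$. Put
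\[
c_\xi(\gamma_1,\dots,\gamma_n)=c(\gamma_1\xi,\dots,\gamma_n\xi),\qquad \delta=\rho\,c_\xi(\cA(\epsilon_1,\dots,\epsilon_{n-1})),
\]
and $w=\one_{1+\Lambda}-\ell\,\one_{1+\fc\Lambda}$. Then $\delta(x)=\delta_0(x/\xi)$ also has the property in Theorem~\ref{t:df}, and $w\delta$ is an integer combination of smoothed cones.

The map $x\mapsto x\fa\fc$ identifies the totally positive elements of $1+\Lambda$, modulo $E$, with the integral ideals in the class of $\fa\fc$. The same holds for $1+\fc\Lambda$ and $\fa$. Therefore $\zeta_{\ff,\fc}(\fa,s)=\N(\fa\fc)^{-s}Z(w\delta,s)$, and
\[
\zeta_{\ff,\fc}(\fa,-k)=\Sigma\bigl(w\delta,\N(\fa\fc)^k\N^k\bigr).
\]
The polynomial $\N(\fa\fc)\N x$ is integer-valued on $1+\Lambda\subset(\fa\fc)^{-1}$, so (\ref{e:intF}) applies.
\end{proof}

\section{$p$-adic measures and interpolation}\label{s:padic}

\subsection{A cocycle of measures}

Choose $\fa$ integral and prime to $\ff p$. Write $F_p=F\otimes\Q_p$, $\cO_p=\cO_F\otimes\Z_p$ and $\Lambda_p=\Lambda\otimes\Z_p$. Let $\cO'$ be obtained from $\cO_F$ by inverting the primes above $p$ that do not divide $\ff$. Let $U$ be the group of totally positive units of $\cO'$ congruent to $1$ modulo $\ff$, and put
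\[
\Lambda'=\Lambda\cO',\qquad w'=\one_{1+\Lambda'}-\ell\,\one_{1+\fc\Lambda'}.
\]
The function $w'$ is $U$-invariant and agrees with $w$ on $F\cap\cO_p$.

Let $\gamma\in U^n$, and let $V\subset F_p$ be a coset of $p^t\Lambda_p$ with $t\ge0$. Then $\one_Vw'c_\xi(\gamma)$ is either zero or a smoothed cone with $\fg=p^t\Lambda$. Indeed, if $V$ meets $1+\Lambda'$, it does so in a coset of $\fg$. This coset meets $1+\fc\Lambda'$ in one coset of $\fc\fg$, because $\fg/\fc\fg\cong\Lambda'/\fc\Lambda'$. Finally, a large power of $p$ carries each $\gamma_j\xi$ into $\fg-\fc\fg$.

By (\ref{e:intF}), the formula
\[
\mu(\gamma)(V)=\Sigma\bigl(\one_Vw'c_\xi(\gamma),1\bigr),\qquad V\subset F_p\text{ compact open},
\]
therefore defines a $\Z_p$-valued measure. The map $\mu$ is $U$-equivariant by the invariance of $\Sigma$ and $w'$. By the last assertion of Lemma~\ref{l:alt}, it is a homogeneous $(n-1)$-cocycle on $U$.

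\begin{proposition}\label{p:moments}
For every compact open $V\subset F_p$ and every polynomial function $P\colon F\to\Q$,
\[
\int_VP\,d\mu(\gamma)=\Sigma\bigl(\one_Vw'c_\xi(\gamma),P\bigr).
\]
\end{proposition}

\begin{proof}
For large $t$, cut $V\cap(1+\Lambda')$ into cosets $a+p^t\Lambda$. These all lie in one lattice of $F$. So there is an integer $d\ge1$, independent of $a$ and $t$, such that $dp^{-t}(P-P(a))$ is integer-valued on $a+p^t\Lambda$. By (\ref{e:intF}), the right side differs from the Riemann sum $\sum_aP(a)\,\mu(\gamma)(a+p^t\Lambda_p)$ by an element of $p^td^{-1}\Z_p$. Let $t\to\infty$.
\end{proof}

\subsection{$p$-adic zeta functions}

\begin{proof}[Proof of Theorem~\ref{t:padic}]
Put $\mu_\fa=\rho\,\mu(\cA(\epsilon_1,\dots,\epsilon_{n-1}))$. Let $\fb$ be an integral ideal of $p$-power norm prime to $\ff$, and let
\[
\bO_\fb=\{x\in F_p: x\cO_p=\fb\cO_p\}.
\]
In the parametrization of Section~\ref{s:integral}, the condition $x\in\bO_\fb$ selects the ideals whose $p$-part is $\fb$. Dividing these by $\fb$ gives
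\[
\zeta^*_{\ff,\fc}(\fa\fb^{-1},s)=\N(\fa\fc\fb^{-1})^{-s}\,Z(\one_{\bO_\fb}w'\delta,s).
\]
On $\bO_\fb$ the polynomial $\N(\fa\fc\fb^{-1})\N x$ takes values in $\Z_p^*$. For $s\in\cW$ we may thus define
\begin{equation}\label{e:zetap}
\zeta_{\ff,\fc,p}(\fa\fb^{-1},s)=\int_{\bO_\fb}s\bigl(\N(\fa\fc\fb^{-1})\N x\bigr)^{-1}\,d\mu_\fa(x).
\end{equation}
This is the Mellin transform of a $\Z_p$-valued measure on $\Z_p^*$, so it is analytic. By Propositions~\ref{p:euler} and~\ref{p:moments} it has the required values at $s=-k$. These points accumulate in every component of $\cW$, which gives uniqueness. The theorem is the case $\fb=\cO_F$, and uniqueness shows that (\ref{e:zetap}) depends only on the class of $\fa\fb^{-1}$.
\end{proof}

\section{The order of vanishing at $s=0$}\label{s:oov}

\subsection{$p$-adic $L$-functions as integrals}

Let $\fp_1,\dots,\fp_r$ be the primes above $p$ with $\chi(\fp_i)=1$, so $r=r_\chi$. Let $h=\#G_\ff$, and write $\fp_i^h=(\varpi_i)$ with $\varpi_i\in U$. Factor
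\[
F_p=F_0\times F_1\times\dots\times F_r,
\]
where $F_i=F_{\fp_i}$ for $i\ge1$ and $F_0$ is the product, possibly empty, of the other completions above $p$. Let $\cO_i\subset F_i$ be the ring of integers. The set
\[
\bO=\cO_0^*\times\prod_{i=1}^r(\cO_i-\varpi_i\cO_i)
\]
is the disjoint union of the $\bO_\fb$ over the $h^r$ divisors $\fb$ of $(\fp_1\cdots\fp_r)^{h-1}$, and each of these has $\chi(\fb)=1$. Extend $\langle\cdot\rangle$ to $\Q_p^*$ by $\langle p\rangle=1$. Summing (\ref{e:zetap}) gives
\begin{equation}\label{e:L}
h^rL_{\fc,p}(\chi\omega,s)=\sum_{\fa\in G_\ff}\chi(\fa\fc)\langle\N(\fa\fc)\rangle^{-s}\int_{\bO}\langle\N x\rangle^{-s}\,d\mu_\fa(x).
\end{equation}

\subsection{Proof of Theorem~\ref{t:oov}}

An analytic function that is $O(|s|^r)$ near $0$ vanishes there to order at least $r$. In view of (\ref{e:L}), it suffices to prove the following.

\begin{proposition}
For every nonzero $s\in\Z_p$, we have $\int_{\bO}\langle\N x\rangle^{-s}d\mu_\fa\in s^r\Z_p$.
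\end{proposition}

\begin{proof}
For $0\le i\le r$, let $\theta_i(x)=\langle\N_{F_i/\Q_p}x\rangle^{-s}$. This is a character of $F_i^*$ with $\theta_i\equiv1\pmod s$. Let $C_i$ be the module of compactly supported continuous functions $F_i\to\Z_p$, with $U$ acting by
\[
(\gamma f)(x)=\theta_i(\gamma)f(x/\gamma).
\]
The norm of $\gamma\in U$ is a power of $p$, so $\prod_i\theta_i(\gamma)=1$. Hence integration of the product $f_0(x_0)\cdots f_r(x_r)$ is a $U$-invariant pairing between $C_0\otimes\dots\otimes C_r$ and the $\Z_p$-valued measures on $F_p$.

The element $z_0=\theta_0\one_{\cO_0^*}$ of $C_0$ is fixed by the subgroup $U_0\subset U$ generated by $E$ and the $\varpi_i$. For $i\ge1$ define homogeneous cochains on $U_0$, with values in $C_i$, by
\[
z_i(\gamma,\gamma')=\theta_i\cdot(\one_{\gamma\cO_i}-\one_{\gamma'\cO_i}),\qquad \beta_i(\gamma)=\theta_i(\gamma)\one_{\gamma\cO_i}.
\]
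The function $z_i(\gamma,\gamma')$ is continuous because it vanishes near $0$, and $z_i$ is a $1$-cocycle. Since $\theta_i\equiv1\pmod s$,
\[
z_i(\gamma,\gamma')\equiv\beta_i(\gamma)-\beta_i(\gamma')\pmod{sC_i}.
\]
As $C_i$ is torsion-free, $z_i+d\beta_i$ is $s$ times a cocycle. So $[z_i]\in sH^1(U_0,C_i)$, and
\begin{equation}\label{e:cup}
[\mu\cup z_0\cup z_1\cup\dots\cup z_r]\in s^rH^{n-1+r}(U_0,\Z_p).
\end{equation}
The cocycle in (\ref{e:cup}) sends $(\gamma_1,\dots,\gamma_{n+r})$ to
\[
\int_{F_p}z_0\prod_{i=1}^rz_i(\gamma_{n+i-1},\gamma_{n+i})\ d\mu(\gamma_1,\dots,\gamma_n).
\]
Evaluate it on the cycle $\cA(\epsilon_1,\dots,\epsilon_{n-1},\varpi_1,\dots,\varpi_r)$. In each term, $\gamma_{n+i}/\gamma_{n+i-1}$ is one of the listed generators. The factor $z_i$ vanishes unless this generator is $\varpi_i$, since the others are units at $\fp_i$. Thus only the permutations of the $\epsilon_j$ among themselves contribute. For these, $\gamma_{n+i-1}$ is a unit at $\fp_i$, and the factor $z_i$ equals $\theta_i\one_{\cO_i-\varpi_i\cO_i}$. The value on the cycle is therefore $\rho\int_{\bO}\langle\N x\rangle^{-s}d\mu_\fa$. By (\ref{e:cup}), it lies in $s^r\Z_p$.
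\end{proof}

\begin{thebibliography}{CDG}

\bibitem[Ba]{Ba} D.~Barsky, Fonctions z\^eta $p$-adiques d'une classe de rayon des corps de nombres totalement r\'eels, \emph{Groupe d'\'etude d'analyse ultram\'etrique} (1977--78).

\bibitem[BKL]{BKL} A.~Beilinson, G.~Kings and A.~Levin, Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields, \emph{Math. Ann.} 371 (2018), 1449--1495.

\bibitem[CN]{CN} Pi.~Cassou-Nogu\`es, Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques, \emph{Invent. Math.} 51 (1979), 29--59.

\bibitem[CD]{CD} P.~Charollois and S.~Dasgupta, Integral Eisenstein cocycles on $\GL_n$, I: Sczech's cocycle and $p$-adic $L$-functions of totally real fields, \emph{Camb. J. Math.} 2 (2014), 49--90.

\bibitem[CDG]{CDG} P.~Charollois, S.~Dasgupta and M.~Greenberg, Integral Eisenstein cocycles on $\GL_n$, II: Shintani's method, \emph{Comment. Math. Helv.} 90 (2015), 435--477.

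\bibitem[DS]{DS} S.~Dasgupta and M.~Spiess, Partial zeta values, Gross's tower of fields conjecture, and Gross--Stark units, \emph{J. Eur. Math. Soc.} 20 (2018), 2643--2683.

\bibitem[DR]{DR} P.~Deligne and K.~Ribet, Values of abelian $L$-functions at negative integers over totally real fields, \emph{Invent. Math.} 59 (1980), 227--286.

\bibitem[DF]{DF} F.~Diaz y Diaz and E.~Friedman, Signed fundamental domains for totally real number fields, \emph{Proc. London Math. Soc.} 108 (2014), 965--988.

\bibitem[Gr]{Gr} B.~Gross, $p$-adic $L$-series at $s=0$, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981), 979--994.

\bibitem[GS]{GS} P.~Gunnells and R.~Sczech, Evaluation of Dedekind sums, Eisenstein cocycles, and special values of $L$-functions, \emph{Duke Math. J.} 118 (2003), 229--260.

\bibitem[Hi]{Hi} R.~Hill, Shintani cocycles on $\GL_n$, \emph{Bull. London Math. Soc.} 39 (2007), 993--1004.

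\bibitem[Ka]{Ka} N.~Katz, Another look at $p$-adic $L$-functions for totally real fields, \emph{Math. Ann.} 255 (1981), 33--43.

\bibitem[MTT]{MTT} J.~Min\'a\v c, N.~D.~T\^an and N.~T.~Tung, Further insights into the mysteries of the values of zeta functions at integers, arXiv:2108.08171.

\bibitem[Sc]{Sc} R.~Sczech, Eisenstein group cocycles for $\GL_n$ and values of $L$-functions, \emph{Invent. Math.} 113 (1993), 581--616.

\bibitem[So]{So} J.~Sondow, Analytic continuation of Riemann's zeta function and values at negative integers via Euler's transformation of series, \emph{Proc. Amer. Math. Soc.} 120 (1994), 421--424.

\bibitem[Sp1]{Sp1} M.~Spiess, On special zeros of $p$-adic $L$-functions of Hilbert modular forms, \emph{Invent. Math.} 196 (2014), 69--138.

\bibitem[Sp2]{Sp2} M.~Spiess, Shintani cocycles and the order of vanishing of $p$-adic Hecke $L$-series at $s=0$, \emph{Math. Ann.} 359 (2014), 239--265.

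\bibitem[St]{St} G.~A.~Steele, The $p$-adic Shintani cocycle, \emph{Math. Res. Lett.} 21 (2014), 403--422; arXiv:1209.5018.

\bibitem[Wi]{Wi} A.~Wiles, The Iwasawa conjecture for totally real fields, \emph{Ann. of Math.} 131 (1990), 493--540.

\bibitem[Zh]{Zh} L.~Zhao, Sum expressions for $p$-adic Hecke $L$-functions of totally real fields, arXiv:2204.07364.

\end{thebibliography}

\end{document}
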